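\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Zt}{\mathbb Z_2}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Mass}{\mathbf M}
\newcommand{\Flat}{\mathcal F}
\newcommand{\IC}{\mathcal I}
\newcommand{\ZC}{\mathcal Z}
\newcommand{\XC}{\mathcal X}
\newcommand{\KC}{\mathcal K}
\newcommand{\FH}{\mathbf F}
\newcommand{\dV}{\mathbf d}
\newcommand{\res}{\mathbin{\llcorner}}
\newcommand{\eps}{\varepsilon}
\newcommand{\into}{\rightsquigarrow}
\DeclareMathOperator{\spt}{spt}
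\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\An}{An}
\DeclareMathOperator{\Fill}{Fill}
\DeclareMathOperator{\tot}{tot}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1}\enspace}

\title[Relative filling bounds in the flat topology]
{Relative Filling Bounds by Min--Max\\ in the Flat Topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $M^n$ be a compact connected Riemannian manifold with boundary whose
relative mod-two homology vanishes in degrees $1,\dots,k-1$. Zhang and Zhu
proved that $M$ carries a nonzero integral $k$-varifold, stationary with free
boundary and almost minimizing in small annuli, whose mass is bounded by the
relative filling functions. We give a short proof of their theorem, with the
same constant. Lower semicontinuity of mass replaces the interpolation theorems
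of Almgren--Pitts theory, and an identity between chains replaces Almgren's
isomorphism. Apart from classical facts about flat chains, the proof quotes only
Allard's compactness and rectifiability theorems.
\end{abstract}
\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Throughout, $(M,g)$ is a smooth compact connected Riemannian $n$-manifold with
$\partial M\ne\varnothing$, the integer $k$ satisfies $2\le k\le n-1$, and
coefficients are taken in $\Zt$. The weak solutions of the free-boundary minimal
surface problem in $M$ are the $k$-varifolds whose mass is stationary under all
flows preserving $\partial M$. The problem considered here is to find a nonzero
solution with an explicit bound on its mass.

For closed manifolds, existence is due to Almgren and Pitts
\cite{Almgren1965,Pitts1981}, and Nabutovsky and Rotman \cite{NR2006} obtained a
bound from the diameter and the homological filling functions. Zhang and Zhu
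\cite{ZZII} recently proved the counterpart for manifolds with boundary, where
the role of the diameter is played by
\[
 D=\max_{x\in M}\dist(x,\partial M).
\]
The recursion behind these bounds is elementary. The length of the proof comes
from the min--max theory that supports it. Families of cycles have to be
converted between the flat and mass topologies and between discrete and
continuous parameters, and their homotopy classes have to be identified. We give
a proof in which none of this is needed: every family is discrete, and is fine
only in the flat norm.

\subsection{Main result}

The terms used below are defined in Section~\ref{sec:notation}. For a relative
$j$-cycle $z$, let $\Fill(z)$ be the infimum of the masses of relative chains
with boundary $z$. The $j$th \emph{relative filling function} is
\[
 \FH_j(v)=\sup\{\Fill(z): z\text{ is a relative $j$-cycle with }\Mass(z)\le v\}.
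\]

\begin{theorem}[Zhang--Zhu {\cite[Theorem~1.2]{ZZII}}]\label{thm:main}
Suppose that $H_j(M,\partial M;\Zt)=0$ for $1\le j\le k-1$, and put
\[
 b_0=D,\qquad b_j=\FH_j\bigl((j+1)b_{j-1}\bigr)\quad(1\le j\le k-1).
\]
Then $\FH_1,\dots,\FH_{k-1}$ are finite and right-continuous, and the $b_j$ are
positive. Moreover, $M$ carries an integral $k$-varifold $V$ which is stationary
with free boundary, is almost minimizing modulo two in small relative annuli,
and satisfies
\[
 0<\|V\|(M)\le\frac{(n+1)!}{k!}\,b_{k-1}.
\]
\end{theorem}

Our proof assumes no result of min--max theory. Its inputs are the facts
(F1)--(F4) about flat chains listed in Section~\ref{sec:notation} and two
theorems of Allard stated in Appendix~\ref{app:integral}.

\subsection{Related work}

The closest earlier argument is the original one
\cite[Sections~3, 4 and Appendix~A]{ZZII}. It relies on the discretization and
interpolation theorems of \cite{LMN2018}, on the equivalence of the flat and
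mass versions of almost minimization \cite{Pitts1981,LZ2021}, and on Almgren's
isomorphism \cite{Almgren1962}. It also contracts small families continuously in
mass, builds such families inside the simplices of a triangulation and computes
their Almgren class, and proves a compactness theorem for the resulting
varifolds. All of these steps disappear here.

Several ingredients are borrowed. The recursion over a triangulation is that of
\cite{NR2006}, in the relative form of \cite{ZZII}. Pulling tight and then
deforming in disjoint annuli is the scheme of Almgren and Pitts
\cite[Chapter~4]{Pitts1981}; our greedy choice of annuli and our lattice cutoffs
follow \cite[Appendix~A]{ZZII}. Pitts already combines flat neighborhoods,
semicontinuity and slicing in his interpolation lemma
\cite[Lemma~3.8]{Pitts1981}. Min--max below a mass ceiling appears in
\cite{Li2023,CL2025}. The averaging in our pull-tight is the device behind
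Cellina's approximate selection theorem \cite{Cellina1969}. Recording a family
as a chain map goes back to \cite{Almgren1962}, and we use Guth's name
\emph{complex of cycles} for it \cite{Guth2007}. Finally, \cite{ZZII} quotes
integrality from the companion paper \cite{ZZI}; Appendix~\ref{app:integral}
contains a condensed version of the proof given there.

To our knowledge, the new points are the deformation argument of
Section~\ref{sec:minmax}, which works without any continuity of mass, and the
use of the complexes \eqref{eq:E} in place of geometric families of cycles.

\subsection{Proof strategy and organization}

Call a varifold \emph{critical} if it is stationary with free boundary and
almost minimizing modulo two in small relative annuli. Consider first $n=3$,
$k=2$, and suppose that no critical varifold has mass in $(0,12b_1]$. Join the
vertices of a fine triangulation to $\partial M$ and fill the one-cycles
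obtained from the edges. Each triangle then becomes a cycle of mass at most
about $3b_1$, which can be moved to zero in small flat steps with almost no gain
in mass. The four paths around a tetrahedron add up to a loop of mass at most
about $12b_1$, and this loop can be contracted in turn. We store with each path
the small three-chains that fill its steps, and we let the tetrahedron itself
fill the first step of its loop. The three-chains of a contractible loop sum to
zero. Yet their sum over all loops is the fundamental chain, because the paths
cancel in pairs. This is a contradiction.

The analytic task is therefore to push families down in mass. The obstacle is
that cycles close in the flat norm can have very different masses and varifolds.
However, every set of small diameter has a \emph{floor}: a nearby cycle at which
finitely many prescribed lower semicontinuous functions are, up to a small
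error, no larger than anywhere on the set. This one-sided control suffices for
both deformations. In the pull-tight, a descent direction for any cycle of the
set also serves for the floor, and hence so does the average of these
directions. In the annular step, we paste a deformation of one floor into a
neighboring floor. This may cost mass, but the total cost over disjoint annuli
is bounded by the depth of the neighbor below the top level. Most annuli are
therefore cheap.

Section~\ref{sec:notation} fixes the definitions, Section~\ref{sec:minmax}
constructs the deformations, and Section~\ref{sec:mass} proves
Theorem~\ref{thm:main}. Appendix~\ref{app:integral} shows that critical
varifolds are integral.

\section{Relative chains and varifolds}\label{sec:notation}

Our definitions are equivalent to those of \cite[Section~2]{ZZII}. Let $\IC_j$
be the group of integral mod-two $j$-chains in $M$ modulo those in $\partial M$,
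and let $\ZC_j$ be the subgroup of cycles. The part of $T\in\IC_j$ in the
interior of $M$ is a rectifiable set. We denote its varifold by $|T|$, its area
measure by $\|T\|$, its area by $\Mass(T)$, and the support of $\|T\|$ in $M$ by
$\spt T$. We write $\mu(f)$ for $\int f\,d\mu$. Cycles are metrized by the flat
norm
\[
 \Flat(T)=\inf\{\Mass(R)+\Mass(Q):T=R+\partial Q\}.
\]
We abbreviate $\ZC=\ZC_k$ and $\ZC^a=\{T\in\ZC:\Mass(T)\le a\}$.

The following facts are classical. See \cite[4.2.26 and Section~4.4]{Federer1969}
and \cite{Fleming1966}, and for relative chains \cite[Section~1]{Almgren1962}
and \cite[Section~2.3 and Appendix~A]{LMN2018}.
\begin{enumerate}[label=(F\arabic*),leftmargin=2.8em]
\item \emph{Compactness.} The sets $\{z\in\ZC_j:\Mass(z)\le a\}$ are compact.
The function $z\mapsto\|z\|(O)$ is lower semicontinuous for open $O\subset M$,
and hence so is $z\mapsto\|z\|(f)$ for continuous $f\ge0$.
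\item \emph{Small fillings.} There are $\rho_0,C_0>0$ such that every
$z\in\ZC_j$, $1\le j\le n$, with $\Flat(z)<\rho_0$ equals $\partial Q$ for some
$Q$ with $\Mass(Q)\le C_0\Flat(z)$. For $j=n$ this says that $z=0$, which is the
constancy theorem.
\item \emph{Slicing.} Let $Q\in\IC_{j+1}$ and let $f$ be Lipschitz. For almost
every $\theta$ we have $Q\res\{f>\theta\}\in\IC_{j+1}$ and
\[
 \partial(Q\res\{f>\theta\})=(\partial Q)\res\{f>\theta\}+Q_\theta,
\]
where $\spt Q_\theta\subset\{f=\theta\}$ and
$\int\Mass(Q_\theta)\,d\theta\le\Lip(f)\Mass(Q)$.
\item \emph{Homology.} The complex $\IC_*$ computes $H_*(M,\partial M;\Zt)$, and
$\IC_{n+1}=0$.
\end{enumerate}
Since mass is a measure, cycles $G_i$ with pairwise disjoint supports satisfy
\begin{equation}\label{eq:add}
 \Mass\Bigl(T+\sum_iG_i\Bigr)-\Mass(T)
 =\sum_i\bigl(\Mass(T+G_i)-\Mass(T)\bigr).
\end{equation}

A \emph{tangent field} is a smooth vector field on $M$ that is tangent to
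$\partial M$. A $k$-varifold $V$ in $M$ is \emph{stationary with free boundary}
if $\delta V(X)=\int\diver_PX\,dV$ vanishes for all tangent fields $X$. Let
$e^XT$ be the image of $T\in\ZC$ under the time-one flow of $X$. Suppose that
$\KC$ is the convex hull of a finite set of tangent fields that contains $0$,
and let $\Lambda>0$. By the homotopy formula, $(X,T)\mapsto e^XT$ is Lipschitz
on $\KC\times\ZC^\Lambda$. By the area formula and Taylor expansion of the
Jacobian, there is a constant $A$ such that
\begin{equation}\label{eq:taylor}
 \bigl|\Mass(e^{\tau X'}e^{\tau X}T)-\Mass(T)-\tau\,\delta|T|(X+X')\bigr|
 \le A\tau^2
\end{equation}
for all $X,X'\in\KC$, $T\in\ZC^\Lambda$ and $0<\tau\le1$.

Let $\dV$ be the bounded Lipschitz distance between varifolds, which metrizes
weak convergence. Extend $g$ smoothly past $\partial M$, and use the distance of
the extension to define $\An(p;s,t)=\{x\in M:s<\dist(p,x)<t\}$ for $0<s<t$.

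\begin{definition}\label{def:am}
An \emph{$\eps$-sequence in $U\subset M$} is a finite sequence
$T^0,\dots,T^q$ in $\ZC$ such that, for $1\le l\le q$,
\[
 \spt(T^l-T^0)\subset U,\qquad \Flat(T^l-T^{l-1})\le\eps,\qquad
 \Mass(T^l)\le\Mass(T^0)+\eps .
\]
A cycle $T$ is \emph{$\gamma$-reducible in $U$} if, for every $\eps>0$, some
$\eps$-sequence in $U$ leads from $T$ to a cycle of mass less than
$\Mass(T)-\gamma$. A varifold $V$ is \emph{almost minimizing modulo two} in the
open set $U$ if, for every $\gamma>0$, some $T$ with $\dV(|T|,V)<\gamma$ is not
$\gamma$-reducible in $U$. It is so \emph{in small relative annuli} if every
$p\in M$ has a radius $t_p>0$ such that this holds in $\An(p;s,t)$ whenever
$0<s<t<t_p$.
\end{definition}

\section{Min--max theory in the flat topology}\label{sec:minmax}

In this section we fix a number of parameters $r\ge0$ and a mass ceiling
$\Lambda>0$. The lattice $\Z^r$ carries the supremum norm; for $r=0$ it is a
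point.

\begin{definition}
A \emph{family} is a map $\phi:\Z^r\to\ZC^\Lambda$ that vanishes off a finite
set. It is \emph{$\eps$-fine} if $\Flat(\phi(x)-\phi(y))\le\eps$ whenever
$|x-y|\le1$. An \emph{$\eps$-homotopy} is a finite sequence of $\eps$-fine
families $\phi_l$ with $\Flat(\phi_l(x)-\phi_{l-1}(x))\le\eps$ for all $l$ and
$x$. For $Y,Y'\subset\ZC^\Lambda$, we write $Y\into Y'$ if for every $\eps>0$
there is $\eps'>0$ such that each $\eps'$-fine family in $Y$ is joined by an
$\eps$-homotopy to a family in $Y'$.
\end{definition}

The relation $\into$ is transitive, and $Y\subset Y'$ implies $Y\into Y'$. To
verify it, it is enough to produce $C\eps$-homotopies for small $\eps$. Here and
in the rest of the section, $C$ denotes constants independent of $\eps$. Our
goal is the following statement.

\begin{proposition}\label{prop:deform}
Let $0<c<\Lambda$. If no critical varifold has mass $c$, then
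$\ZC^{c+\eta}\into\ZC^{c-\eta}$ for some $\eta>0$.
\end{proposition}

We begin with the substitute for interpolation.

\begin{lemma}\label{lem:floor}
Let $Y\subset\ZC$ be compact, let $\mathcal L$ be a finite set of lower
semicontinuous real functions on $Y$, and let $\eps>0$. There are a finite set
$Y_0\subset Y$ and $\lambda>0$ such that every nonempty $E\subset Y$ of diameter
at most $\lambda$ has a \emph{floor} $T\in Y_0$, meaning that
\[
 \Flat(T-S)<\eps\quad\text{and}\quad\ell(T)<\ell(S)+\eps
 \qquad\text{for all }S\in E,\ \ell\in\mathcal L .
\]
\end{lemma}

\begin{proof}
For fixed $T$, the cycles $S\in Y$ satisfying these inequalities form an open
neighborhood of $T$. Take a finite subcover and a Lebesgue number for it.
\end{proof}

We always have $0\in Y$. We include $0$ in $Y_0$ and choose it as the floor of
$\{0\}$.

Put $K=9^r$ and $N=2K^2$. A \emph{nest} is a list of $N$ concentric annuli
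$\An(p;s_i,t_i)$ with $12t_{i+1}<s_i$ for $1\le i<N$. The \emph{shell} of
$\An(p;s,t)$ is the set $\{x\in M:s/2\le\dist(p,x)\le2t\}$. It has diameter at
most $4t$. For $i<j$, the $i$th and $j$th shells of a nest are more than $4t_j$
apart.

\begin{lemma}\label{lem:annuli}
Let $0<\gamma<c<\Lambda$, and let $Y\subset\ZC^c$ be compact with $0\in Y$.
Suppose that there are finitely many nests such that each $T\in Y$ with
$\Mass(T)>c-\gamma$ is $\gamma$-reducible in all the annuli of one of them. Then
$Y\into\ZC^{c-\gamma/3}$.
\end{lemma}

\begin{proof}
\step{Step 1: Floors.}
For each annulus $U$ of these nests, fix a Lipschitz function $f_U:M\to[0,1]$
that equals $1$ on $U$ and is supported in the shell of $U$. Given a small
$\eps>0$, apply Lemma~\ref{lem:floor} to $Y$ and the functions
$T\mapsto\|T\|(f)$ and $T\mapsto\|T\|(1-f)$, where $f$ runs over all sums of
cutoffs $f_U$ of distinct annuli in a single nest.

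Call $T\in Y_0$ \emph{heavy} if $\Mass(T)>c-\gamma$. For each heavy $T$, fix a
nest as in the hypothesis. In each of its annuli, fix an $\eps$-sequence from
$T$ that lowers the mass by more than $\gamma$. There are finitely many of these
sequences, so by repeating last terms we may give them a common number $q\ge1$
of steps.

Let $\phi$ be an $\eps'$-fine family in $Y$, where
$\eps'=\min\{\eps,\lambda/(4q)\}$. For each \emph{node} $v\in q\Z^r$, let
$B_v=\{x\in\Z^r:|x-v|\le2q\}$, and let $T_v\in Y_0$ be a floor of $\phi(B_v)$.
Call $v$ heavy if $T_v$ is heavy; only finitely many nodes are. Two nodes are
\emph{neighbors} if their cubes meet. Each node has $K$ neighbors, itself
included. Put $m_v=c+2\eps-\Mass(T_v)>0$.

\step{Step 2: Choice of annuli.}
For each heavy node $v$ we choose an annulus $U_v$ in the nest of $T_v$, with
cutoff $f_v$, so that
\begin{enumerate}[label=(\alph*),leftmargin=2.2em]
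\item $\|T_v\|(f_v)-\|T_u\|(f_v)\le m_u/(2K)$ for every neighbor $u$ of $v$;
\item the annuli of distinct heavy neighbors have disjoint shells.
\end{enumerate}
Let $u$ be a neighbor of $v$, and take $S\in\phi(B_u\cap B_v)$. If $f$ is a sum
of distinct cutoffs from the nest of $T_v$, the floor inequalities give
\begin{align*}
 \|T_v\|(f)-\|T_u\|(f)&=\|T_v\|(f)+\|T_u\|(1-f)-\Mass(T_u)\\
 &\le\Mass(S)+2\eps-\Mass(T_u)\le m_u .
\end{align*}
Hence fewer than $2K$ annuli of the nest violate (a) for this $u$. Discard these
for all $K$ neighbors. At least $N-K(2K-1)=K$ annuli remain, so every heavy node
has more annuli than it has other heavy neighbors.

Among all remaining annuli of all heavy nodes, pick one of least outer radius
$t$. Assign it to its node, and remove that node with all its annuli. The chosen
shell has diameter at most $4t$, while two remaining shells of any one node are
more than $4t$ apart. It therefore meets at most one remaining shell of each
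neighbor, and we discard the corresponding annulus. Every node that is left
still has more annuli than other neighbors that are left, so we can continue
until all nodes are removed. This gives (b). Let $T_v=T_v^0,\dots,T_v^q$ be the
$\eps$-sequence fixed in $U_v$.

\step{Step 3: Pasting.}
Let $v$ be heavy and let $u$ be a neighbor. Then $\Flat(T_v-T_u)<2\eps$, so (F2)
gives $T_v-T_u=\partial Q$ with $\Mass(Q)\le C\eps$. By (F3), for almost every
$\theta\in(0,1)$ the cycle $G=\partial(Q\res\{f_v>\theta\})$ satisfies
\[
 \Mass(T_u+G)\le\|T_u\|(\{f_v\le\theta\})+\|T_v\|(\{f_v>\theta\})
 +\Mass(Q_\theta).
\]
The mean of the right side over $\theta$ is at most
$\Mass(T_u)+\|T_v\|(f_v)-\|T_u\|(f_v)+C\eps$. By (a), a suitable $\theta$ yields
a cycle $G_{uv}$, supported in the shell of $U_v$, such that $T_u+G_{uv}$
coincides with $T_v$ in $U_v$ and
\[
 \Flat(G_{uv})\le C\eps,\qquad
 \Mass(T_u+G_{uv})\le\Mass(T_u)+\frac{m_u}{2K}+C\eps .
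\]

For $x\in\Z^r$, choose a node $u=u(x)$ with $|x-u|\le q$, and let $J(x)$ be the
set of heavy nodes $v$ with $x\in B_v$. These are neighbors of $u$ and of one
another, and there are at most $K$ of them. Put
$R(x)=T_u+\sum_{v\in J(x)}G_{uv}$. By (b), $R(x)$ coincides with $T_v$ in $U_v$
for each $v\in J(x)$. By (b) and \eqref{eq:add},
\begin{equation}\label{eq:R}
 \Flat(R(x)-\phi(x))\le C\eps,\qquad
 \Mass(R(x))\le\tfrac12\bigl(c+\Mass(T_u)\bigr)+C\eps .
\end{equation}

\step{Step 4: The homotopy.}
Let $\kappa_v(x)=\min\{q,\max\{0,2q-|x-v|\}\}$, and for $0\le l\le q$ define
\[
 \phi_l(x)=R(x)+\sum_{v\text{ heavy}}
 \bigl(T_v^{\min\{l,\kappa_v(x)\}}-T_v\bigr).
\]
Only nodes in $J(x)$ contribute, and $\phi_l$ vanishes off a finite set. A unit
change of $x$ or $l$ affects at most $2K$ terms of the sum, each by one step of
an $\eps$-sequence. By the first inequality in \eqref{eq:R}, it thus changes
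$\phi_l(x)$ by at most $C\eps$ in flat norm. Also $\phi_0=R$ is $C\eps$-close to
$\phi$. Since $R(x)$ coincides with $T_v$ in $U_v$, \eqref{eq:add} gives
\[
 \Mass(\phi_l(x))=\Mass(R(x))+\sum_{v\in J(x)}
 \Bigl(\Mass\bigl(T_v^{\min\{l,\kappa_v(x)\}}\bigr)-\Mass(T_v)\Bigr).
\]
Each summand is at most $\eps$, so this mass is at most $c+C\eps\le\Lambda$.
Hence $\phi,\phi_0,\dots,\phi_q$ is a $C\eps$-homotopy.

Finally let $l=q$. If $u$ is heavy, then $\kappa_u(x)=q$, and the summand for
$u$ is less than $-\gamma$. If $u$ is not heavy, then \eqref{eq:R} gives
$\Mass(R(x))\le c-\gamma/2+C\eps$. In both cases
$\Mass(\phi_q(x))\le c-\gamma/3$ for small $\eps$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:deform}]
\step{Step 1: Finitely many fields and nests.}
We claim that there are $\zeta>0$, a finite set $\XC=-\XC$ of tangent fields
containing $0$, and finitely many nests, with the following property. If
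$T\in\ZC$ satisfies
\begin{equation}\label{eq:nearcrit}
 |\Mass(T)-c|\le\zeta,\qquad \delta|T|(X)\le\zeta\quad\text{for all }X\in\XC,
\end{equation}
then $T$ is $\zeta$-reducible in all the annuli of one of the nests.

Let $V$ be stationary with free boundary and of mass $c$. As $V$ is not
critical, there is a point about which it fails to be almost minimizing in
arbitrarily small annuli. Form a nest from such annuli. By
Definition~\ref{def:am}, there is $\gamma_V>0$ such that every $T$ with
$\dV(|T|,V)<\gamma_V$ is $\gamma_V$-reducible in all of them. These $V$ form a
compact set, so finitely many of the balls $\{\dV(\cdot,V)<\gamma_V\}$ cover it.
Let $\mathcal O$ be their union. The compact sets of varifolds
\[
 \{W\notin\mathcal O:\ |\|W\|(M)-c|\le\zeta,\ \
 \delta W(X)\le\zeta\text{ for all }X\in\XC\}
\]
shrink as $\zeta$ decreases and $\XC$ grows, and they have empty intersection.
So one of them is empty. Decreasing $\zeta$ below the finitely many $\gamma_V$
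proves the claim.

\step{Step 2: A set to which Lemma~\ref{lem:annuli} applies.}
Let $\KC$ be the convex hull of $\XC$, and let $A$ be as in \eqref{eq:taylor}.
For $0<\tau\le1$ put
\[
 c'=c+(3A+2)\tau^2,\qquad\gamma=\zeta\tau/2 .
\]
Fix $\tau$ so small that $e^{\tau X}\ZC^{c+\tau^2}\subset\ZC^\Lambda$ for all
$X\in\KC$, and that
\[
 c'<\min\{\Lambda,c+\zeta\},\qquad\gamma<c,\qquad A\tau\le\zeta/2,\qquad
 c'-\gamma/3\le c-\tau^2 .
\]
Define
\[
 Y=\{T\in\ZC:\Mass(e^{\tau X}T)\le c'\text{ for all }X\in\XC\}.
\]
Then $0\in Y\subset\ZC^{c'}$, and $Y$ is compact by (F1). If $T\in Y$ and
$\Mass(T)>c'-\gamma$, then \eqref{eq:taylor} gives
$\tau\,\delta|T|(X)\le\gamma+A\tau^2\le\zeta\tau$ for all $X\in\XC$. Such a $T$
satisfies \eqref{eq:nearcrit}. Since $\gamma\le\zeta$, Lemma~\ref{lem:annuli}
applies at the level $c'$ and shows that $Y\into\ZC^{c-\tau^2}$. It remains to
prove that $\ZC^{c+\tau^2}\into Y$, for then we may take $\eta=\tau^2$.

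\step{Step 3: Pulling tight.}
Let $0<\eps\le\tau^2$, and fix an integer $q\ge1/\eps$. Apply
Lemma~\ref{lem:floor} to $\ZC^{c+\tau^2}$ and the functions
$S\mapsto\Mass(e^{\tau X'}e^{\tau X}S)$ with $X,X'\in\XC$. Let $\phi$ be an
$\eps'$-fine family in $\ZC^{c+\tau^2}$, where $\eps'=\min\{\eps,\lambda/q\}$.

For $y\in\Z^r$, choose $X_y\in\XC$ minimizing $\delta|\phi(y)|$ over $\XC$.
Because $\XC=-\XC$, we have $\delta|\phi(y)|(X_y+X)\le0$ for all $X\in\XC$. For
$x\in\Z^r$, let $B_x=x+\{0,\dots,q-1\}^r$, let $T_x$ be a floor of $\phi(B_x)$,
and let $\bar X_x\in\KC$ be the average of $X_y$ over $y\in B_x$. For $y\in B_x$
and $X\in\XC$, two uses of \eqref{eq:taylor} give
\begin{align*}
 \Mass(T_x)+\tau\,\delta|T_x|(X_y+X)
 &\le\Mass(e^{\tau X}e^{\tau X_y}T_x)+A\tau^2\\
 &\le\Mass(e^{\tau X}e^{\tau X_y}\phi(y))+(A+1)\tau^2\\
 &\le\Mass(\phi(y))+(2A+1)\tau^2\le c+(2A+2)\tau^2 .
\end{align*}
The left side is affine in $X_y$. Averaging over $y$ and using
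\eqref{eq:taylor} once more, we obtain
$\Mass(e^{\tau X}e^{\tau\bar X_x}T_x)\le c'$. In other words,
$e^{\tau\bar X_x}T_x\in Y$.

Put $\phi_l(x)=e^{(l/q)\tau\bar X_x}T_x$ for $0\le l\le q$. These maps take
values in $\ZC^\Lambda$ and vanish off a finite set. We have
$\Flat(T_x-\phi(x))<\eps$. If $|x-x'|\le1$, then $B_x$ and $B_{x'}$ share all
but a fraction $r/q$ of their points, so $\bar X_x$ and $\bar X_{x'}$ are at
distance at most $C\eps$ in $\KC$. Since $(X,T)\mapsto e^XT$ is Lipschitz,
$\phi,\phi_0,\dots,\phi_q$ is a $C\eps$-homotopy, and it ends in $Y$.
\end{proof}

\section{The mass estimate}\label{sec:mass}

We first prove the assertions about the filling functions, as in
\cite[Lemma~4.1]{ZZII}.

\begin{lemma}\label{lem:fill}
If $1\le j<n$ and $H_j(M,\partial M;\Zt)=0$, then $\FH_j$ is finite and
right-continuous, and $\FH_j(v)>0$ for $v>0$.
\end{lemma}

\begin{proof}
By (F4), $\Fill$ is finite on $\ZC_j$. It is subadditive, hence continuous by
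(F2). So $\FH_j$ is finite by (F1). If $t>\FH_j(v)$, the compact sets
$\{\Mass\le v',\ \Fill\ge t\}$ with $v'>v$ have empty intersection. One of them
is then empty, and $\FH_j(v')\le t$ for that $v'$. As $\FH_j$ is nondecreasing,
it is right-continuous. Finally, a small interior $j$-sphere $z$ has
$\Fill(z)\ge\Flat(z)>0$.
\end{proof}

Next we attach chains to families. Divide $\R^r$ and the half-space
$\R^r\times[0,\infty)$ into unit cubes, and identify $\R^r$ with the boundary of
the half-space. We write $\beta<\alpha$ when $\beta$ is a face of codimension
one of the cell $\alpha$.

\begin{definition}
A \emph{complex of cycles} on either space assigns to each $i$-cell $\alpha$ a
chain $\Phi(\alpha)\in\IC_{k+i}$, equal to zero for all but finitely many cells,
so that $\partial\Phi(\alpha)=\sum_{\beta<\alpha}\Phi(\beta)$. In particular,
the values at vertices are cycles. The \emph{height} of $\Phi$ is the largest
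mass of a value at a vertex. Its \emph{mesh} is the largest mass of a value on a
cell of positive dimension, or $0$ if there is no such cell. Its \emph{total}
$\tot\Phi$ is the sum of the values on the cells of top dimension.
\end{definition}

Complexes can be added. Height and mesh are subadditive, and the total is
additive. If $H$ is a complex on $\R^r\times[0,\infty)$, then interior faces
cancel in pairs, and so
\begin{equation}\label{eq:stokes}
 \partial\tot H=\tot(H|_{\R^r}).
\end{equation}
If $H|_{\R^r}=0$, then the extension of $H$ by zero is a complex on $\R^{r+1}$.

\begin{lemma}\label{lem:contract}
Let $L>0$ and $0\le r\le n-k$, and suppose that no critical varifold has mass in
$(0,L]$. For every $\eps>0$ there is $\eps'>0$ such that each complex $\Phi$ on
$\R^r$ of height at most $L+\eps'$ and mesh at most $\eps'$ extends to a complex
on $\R^r\times[0,\infty)$ of height at most $L+\eps$ and mesh at most $\eps$.
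\end{lemma}

\begin{proof}
Take $\Lambda=L+\eps$, and let $a\in(0,L)$ be small. Finitely many of the
intervals $(c-\eta,c+\eta)$ from Proposition~\ref{prop:deform} cover $[a,L]$. By
transitivity, $\ZC^{L+\eta}\into\ZC^a$ for some $\eta>0$. The vertex values of
$\Phi$ form an $r\eps'$-fine family, since $\Flat(\partial Q)\le\Mass(Q)$. If
$\eps'\le a$ is small enough, an $a$-homotopy therefore joins them to a family
in $\ZC^a$. Continue this homotopy by zero families. This defines $\Phi$ at all
vertices of the half-space, with masses at most $L+\eps$ and flat distance at
most $a$ along edges.

We treat the remaining cells in order of increasing dimension $i\le r+1$. For
such a cell $\alpha$, the sum $z=\sum_{\beta<\alpha}\Phi(\beta)$ is a cycle of
dimension $k+i-1\le n$. Inductively $\Flat(z)\le Ca$, where $C$ depends only on
$M$. For small $a$, (F2) provides $\Phi(\alpha)$ with $\partial\Phi(\alpha)=z$
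and $\Mass(\Phi(\alpha))\le C_0\Flat(z)$. In particular $\Phi(\alpha)=0$ if
$z=0$, so only finitely many values are nonzero. The mesh is at most a constant
multiple of $a$, which is at most $\eps$ for small $a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:fill}, only the existence of $V$ remains. Put
$b_j=(j+1)b_{j-1}$ for $k\le j\le n$, so that
$b_n=\frac{(n+1)!}{k!}b_{k-1}$. Critical varifolds are integral by
Proposition~\ref{prop:integral}. We may therefore suppose, for a contradiction,
that no critical varifold has mass in $(0,b_n]$.

Subdivide a smooth triangulation of $(M,\partial M)$ barycentrically many times.
We write $o(1)$ for quantities that tend to zero under subdivision, uniformly
over the simplices. Simplices contained in $\partial M$ are omitted from now on,
and the others are regarded as relative chains. Thus $\Mass(\sigma)=o(1)$ if
$\dim\sigma\ge1$, and $\partial\sigma=\sum_{\tau<\sigma}\tau$. A sum
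$\sum_{\tau<\sigma}\sum_{\rho<\tau}$ of terms depending only on $\rho$ vanishes,
since it contains each term twice.

\step{Step 1: Simplices of dimension $j<k$.}
We choose chains $h_\sigma\in\IC_{j+1}$ such that
\[
 \partial h_\sigma=z_\sigma:=\sigma+\sum_{\tau<\sigma}h_\tau,\qquad
 \Mass(h_\sigma)\le b_j+o(1).
\]
For a vertex, take a shortest path to $\partial M$. For $j\ge1$, induction gives
$\partial z_\sigma=\partial\sigma+\sum_\tau\tau+\sum_\tau\sum_\rho h_\rho=0$ and
$\Mass(z_\sigma)\le(j+1)b_{j-1}+o(1)$. Right continuity of $\FH_j$ then provides
$h_\sigma$. The same computation shows that, for $\dim\sigma=k$, the chain
$z_\sigma$ is a cycle of mass at most $b_k+o(1)$.

\step{Step 2: Simplices of dimension $j\ge k$.}
Put $r=j-k$. We construct a complex $\Phi_\sigma$ on $\R^r$ and an extension
$H_\sigma$ of it to $\R^r\times[0,\infty)$, both of height at most $b_j+o(1)$
and mesh $o(1)$. Once $\Phi_\sigma$ is given, Lemma~\ref{lem:contract} with
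$L=b_j$ provides $H_\sigma$ for all sufficiently fine subdivisions. For $j=k$ we
take $\Phi_\sigma=z_\sigma$.

For $j>k$, define a complex $E_\sigma$ on $\R^{r-1}\times[0,\infty)$ by
\begin{equation}\label{eq:E}
 E_\sigma\bigl([0,1]^r\bigr)=\sigma,\qquad
 E_\sigma\bigl([0,1]^{r-1}\times\{0\}\bigr)=\partial\sigma,
\end{equation}
with value zero on all other cells. Its height and mesh are $o(1)$. Put
\[
 \Phi_\sigma=E_\sigma+\sum_{\tau<\sigma}H_\tau .
\]
This complex has height at most $(j+1)b_{j-1}+o(1)=b_j+o(1)$ and mesh $o(1)$.
Its restriction to $\R^{r-1}$ is
$E_\sigma|_{\R^{r-1}}+\sum_{\tau<\sigma}\Phi_\tau$, and we claim that this is
zero. For $r=1$, it is $\partial\sigma+\sum_\tau z_\tau=0$. For $r\ge2$, the
terms $H_\rho$ cancel in pairs, so $\sum_\tau\Phi_\tau=\sum_\tau E_\tau$. The
last sum equals $E_\sigma|_{\R^{r-1}}$, because $\sum_\tau\tau=\partial\sigma$
and $\sum_\tau\partial\tau=0$. Extension by zero thus makes $\Phi_\sigma$ a
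complex on $\R^r$, and the induction is complete.

\step{Step 3: The contradiction.}
If $\dim\sigma=n$, then $\tot H_\sigma\in\IC_{n+1}=0$, so $\tot\Phi_\sigma=0$ by
\eqref{eq:stokes}. Every $(n-1)$-simplex not contained in $\partial M$ is a face
of exactly two $n$-simplices. Hence
\[
 0=\sum_{\dim\sigma=n}\tot\Phi_\sigma
 =\sum_{\dim\sigma=n}\Bigl(\sigma+\sum_{\tau<\sigma}\tot H_\tau\Bigr)
 =\sum_{\dim\sigma=n}\sigma=\llbracket M\rrbracket .
\]
This is impossible, since the mass of $\llbracket M\rrbracket$ is the volume of
$M$.
\end{proof}

\appendix
\section{Integrality of critical varifolds}\label{app:integral}

The following result is part of \cite[Theorem~1.3]{ZZI}. We include a proof so
that Theorem~\ref{thm:main} does not depend on that paper. The method is the one
used there, and its quadratic penalty goes back to White \cite{White1994}.

\begin{proposition}\label{prop:integral}
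Every critical varifold is integral.
\end{proposition}

We use two theorems of Allard \cite[5.5 and 6.4]{Allard1972} about varifolds in
an open subset of Euclidean space. A varifold with locally bounded first
variation and with positive density almost everywhere is rectifiable. A limit of
integral varifolds with locally uniformly bounded first variations is integral.
They apply in $M$ through an isometric embedding, which changes the first
variation by a term bounded by the mass. The next lemma, known from
\cite{DeMasi2021}, controls the first variation at $\partial M$.

\begin{lemma}\label{lem:bv}
Let $O\subset M$ be relatively open and let $O'\subset O$ be compact. Suppose
that a varifold $W$ satisfies $|\delta W(X)|\le\|W\|(|X|)$ for all tangent
fields $X$ with compact support in $O$. Then
$|\delta W(X)|\le C\,\|W\|(M)\sup|X|$ for all smooth fields $X$ supported in
$O'$, with $C$ independent of $W$.
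\end{lemma}

\begin{proof}
Let $d$ be a smooth function that is positive in the interior of $M$, equals the
distance to $\partial M$ near $\partial M$, and has $|\nabla d|\le1$. Let
$\varphi\ge0$ be smooth with compact support in $O$. Testing with the tangent
field $\frac{td}{1+td}\,\varphi\nabla d$, $t>0$, gives
\[
 \int\frac{td}{1+td}\diver_P(\varphi\nabla d)\,dW
 +\int\frac{t\,\varphi\,|\nabla^Pd|^2}{(1+td)^2}\,dW\le\|W\|(\varphi),
\]
where $\nabla^P$ is the component of the gradient in $P$. Let $t\to\infty$. The
integral of $\diver_P(\varphi\nabla d)$ over the interior is then at most
$\|W\|(\varphi)$. Also, as $\varphi$ is arbitrary, $\nabla^Pd=0$ almost
everywhere over $O\cap\partial M$, so that
$\diver_P(\varphi\nabla d)=\varphi\diver_P\nabla d$ there. Consequently
$\delta W(\varphi\nabla d)\le C\|W\|(\varphi)$.

Fix such a function $\varphi_0$ equal to $1$ on $O'$. Given $X$ supported in
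$O'$ with $|X|\le1$, put $\psi=\langle X,\nabla d\rangle$ and write
\[
 X=(X-\psi\nabla d)+(\psi+\varphi_0)\nabla d-\varphi_0\nabla d .
\]
The first field is tangent, the second has a nonnegative coefficient, and the
third is fixed. Hence $\delta W(X)\le C\|W\|(M)$, and the same holds for $-X$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:integral}]
Let $V$ be critical. Suppose that $V$ is almost minimizing in $U$, and let $O$
be open with $\overline O\subset U$. We first show that $V$ is integral in $O$.
Put $\Lambda=\|V\|(M)+2$. Choose smooth functions $f_1,f_2,\dots$ spanning a
dense subspace of $C(M)$, scaled so that
$\sum_j\|f_j\|_{C^j}^2\le1/(8\Lambda)$. For a signed measure $\mu$, write
$[\mu]^2=\sum_j\mu(f_j)^2$.

\step{Step 1: A penalized minimizer.}
Let $0<\gamma<1$. By Definition~\ref{def:am}, there are $T$ with
$\dV(|T|,V)<\gamma$ and $\eps\in(0,1)$ such that every $\eps$-sequence in $U$
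starting at $T$ ends with mass at least $\Mass(T)-\gamma$. Let
$\mathcal S\subset\ZC^\Lambda$ be the set of endpoints of $\eps$-sequences in
$\overline O$ starting at $T$. It is compact. Indeed, by (F1) a limit of such
endpoints obeys the mass and support conditions, and it can be appended to the
sequence leading to a nearby endpoint. On $\mathcal S$ define
\[
 E(S)=\Mass(S)+\bigl[\|S\|-\|T\|\bigr]^2,\qquad
 w_S=1+2\sum_j\bigl(\|S\|(f_j)-\|T\|(f_j)\bigr)f_j .
\]
The function $w_S$ is smooth, $\|w_S-1\|_{C^1}\le\frac12$, and
\begin{equation}\label{eq:expand}
 E(S')-E(S)=\|S'\|(w_S)-\|S\|(w_S)+\bigl[\|S'\|-\|S\|\bigr]^2 .
\end{equation}
Since $w_S>0$, this identity and (F1) show that $E$ is lower semicontinuous. Let
$S$ minimize it. From $E(S)\le E(T)=\Mass(T)\le\Mass(S)+\gamma$ we get
\begin{equation}\label{eq:close}
 \Mass(S)\le\Mass(T),\qquad\bigl[\|S\|-\|T\|\bigr]^2\le\gamma .
\end{equation}
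If $X$ is a tangent field with compact support in $O$, then
$e^{tX}S\in\mathcal S$ for small $|t|$. For $S'=e^{tX}S$, the last term of
\eqref{eq:expand} is $O(t^2)$. Minimality therefore gives
\[
 \int\bigl(w_S\diver_PX+\langle\nabla w_S,X\rangle\bigr)\,d|S|=0 .
\]
Replace $X$ by $X/w_S$ and use $|\nabla w_S|\le w_S$. This yields
$|\delta|S|(X)|\le\|S\|(|X|)$.

\step{Step 2: Passage to the limit.}
Let $\gamma\to0$. Along a subsequence, $|S|$ converges to a varifold $W$, and
$\|W\|=\|V\|$ by \eqref{eq:close}. By Lemma~\ref{lem:bv} and Allard's second
theorem, $W$ is integral in $O$. So $\|V\|$ has positive density almost
everywhere in $O$. Lemma~\ref{lem:bv}, applied on all of $M$, also shows that
$V$ has bounded first variation. Hence $V$ is rectifiable in $O$. A rectifiable
varifold is determined by its weight, so $V=W$ in $O$.

\step{Step 3: The centers.}
Cover $M$ by finitely many balls with centers $p$ and radii $t_p$ as in
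Definition~\ref{def:am}. By Step~2, $V$ is integral away from their centers. At
a center $p$, test the Euclidean first variation with $\chi(|x-p|/t)(x-p)$,
where $\chi$ is a cutoff equal to $1$ near $0$. As $t\to0$, the result tends to
$k\|V\|(\{p\})$. It also tends to zero, because the fields tend to zero
uniformly and the first variation is bounded. Thus the centers carry no mass,
and $V$ is integral.
\end{proof}

\end{document}
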